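\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\stack}{\mathbin{\square}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Linear independence of valence bond states on stacked lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nearest-neighbor valence bond states are linearly independent on the square lattice bilayer, the stacked honeycomb lattice, and the stacked square-octagon lattice, in every finite domain with free boundary conditions. These are non-planar lattices of coordination number five, and the last two are fully three-dimensional. All three cases follow from one theorem about products of graded graphs with a line. We also show that independence fails on $\bZ^d$ for $d\geq 6$. The cubic lattice itself is not settled: our theorem covers subgraphs that contain five sixths of its bonds.
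\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A valence bond state of a system of spins $\frac12$ is obtained by grouping the spins in pairs and placing each pair in a singlet. The states in which only lattice neighbors are paired are indexed by the dimer coverings of the lattice. They are the building blocks of resonating valence bond wave functions~\cite{And73}, and they are exact ground states of Klein's Hamiltonians~\cite{Kle82}. Different coverings do not give orthogonal states. Whether they give \emph{linearly independent} states is a basic question. For instance, the derivation of quantum dimer models from spin models~\cite{RK88} requires the overlap matrix of these states to be invertible.

The answer depends on the lattice. Four mutually adjacent sites have three coverings but only a two-dimensional space of singlets, so independence fails on the pyrochlore and face-centered cubic lattices. In the positive direction, J.~Chayes, L.~Chayes and S.~Kivelson~\cite{CCK89} proved independence for the square and honeycomb lattices with free boundary conditions. A.~Seidel~\cite{Sei09} treated the kagome lattice, by reducing the problem to a finite computation in one cell. J.~Wildeboer and A.~Seidel~\cite{WS11} extended that method to many other two-dimensional lattices, also with periodic boundary conditions. Recently, D.~Grinberg, A.~Kirillov and B.~Shapiro~\cite{GKS26} studied the analogous spans for partial matchings of arbitrary graphs.

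Valence bond states are also used in three dimensions, see, e.g.,~\cite{RMS05,AAM12}. There, an elementary argument settles lattices such as the diamond lattice, whose finite pieces always have a site with at most two neighbors (Lemma~\ref{lem:corner}). We know of no earlier proof of independence for a three-dimensional lattice of coordination number greater than four.

In this article, we prove independence for a family of lattices of coordination number five. We sweep through the lattice one level at a time, keeping only the extremal spin component across each cut. What remains is a problem about two parallel rows of sites, which we solve by induction.

\subsection{Description of the main results}

We call a graph \emph{independent} if, for every finite set of its sites, the valence bond states of the dimer coverings of that set are linearly independent. Precise definitions are given in Section~\ref{sec:prelim}.

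\subsubsection{\textbf{Independence on stacked lattices}}

For a graph $H$, we write $H\stack\bZ$ for the graph obtained by stacking copies of $H$ and joining corresponding sites of consecutive copies. We say that $H$ is \emph{narrow} if its vertices can be arranged in levels, with edges only between consecutive levels, so that each component formed by two consecutive levels is a tree with at most two vertices on the upper level.

\begin{thm*}[Theorem~\ref{thm:main}]
If $H$ is narrow, then $H\stack\bZ$ is independent.
\end{thm*}

\begin{cor*}[Corollary~\ref{cor:lattices}]
Let $H$ be a subgraph of the square lattice in which every site meets at most one vertical edge. Then $H\stack\bZ$ is independent. In particular, the square lattice bilayer, the stacked honeycomb lattice, and the stacked square-octagon lattice are independent.
\end{cor*}

Consequently, the overlap matrices on these lattices are invertible, and the ground state degeneracy of the Klein model is at least the number of dimer coverings (Corollary~\ref{cor:overlap}). These results cannot be obtained by removing sites with two neighbors, nor by comparing leading monomials (Remark~\ref{rem:limits}).

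\subsubsection{\textbf{Dependence in high dimensions}}

The hypercubic lattices contain neither of the two smallest graphs with a relation, $K_4$ and $K_{3,3}$. A count based on Schrijver's bound~\cite{Sch98} shows that they nevertheless have relations in high dimensions.

\begin{prop*}[Proposition~\ref{prop:high}]
For $d\geq 6$, the lattice $\bZ^d$ is not independent.
\end{prop*}

\subsubsection{\textbf{The cubic lattice}}

The most natural three-dimensional case is $\bZ^3$, and here our results fall short. The stacked honeycomb and square-octagon lattices are spanning subgraphs of $\bZ^3$ that contain five of the six bonds at each site, but we cannot restore the sixth. In Appendix~\ref{app:three}, we show that our key lemma is false for three rows. That example limits the method; it is not a relation among valence bond states. The question remains open for $\bZ^3$, $\bZ^4$ and $\bZ^5$.

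\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and translates the problem into one about polynomials. Section~\ref{sec:strip} contains the key lemma on two rows. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and apply it to lattices. Section~\ref{sec:high} treats high dimensions, and Appendix~\ref{app:three} gives the example with three rows.

\section{Preliminaries: Valence bond states and some combinatorics}\label{sec:prelim}

In this section, we introduce the objects used throughout the article. All graphs are simple, and they may be infinite.

\subsection{Valence bond states as polynomials}

Let $\Gamma$ be a graph, with an orientation chosen for each edge, and let $\Lambda$ be a finite set of sites of $\Gamma$. A \emph{matching} is a set of pairwise disjoint edges. A \emph{covering} of $\Lambda$ is a matching whose set of endpoints is exactly $\Lambda$. We denote the set of coverings by $\Cov(\Lambda)$. The valence bond state of $M\in\Cov(\Lambda)$ is
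\[
|M\rangle:=\bigotimes_{(u,v)\in M}\big(|\dn\rangle_u|\up\rangle_v-|\up\rangle_u|\dn\rangle_v\big)\;\in\;(\bC^2)^{\otimes\Lambda}.
\]
We attach a variable $x_v$ to each site $v$, and for a finite set $S$ of sites, we write $x_S:=\prod_{v\in S}x_v$. We identify $x_S$ with the basis vector whose down spins are the sites in $S$. Then $|M\rangle$ becomes the polynomial
\begin{equation}\label{eq:psi}
\psi_M:=\prod_{(u,v)\in M}(x_u-x_v).
\end{equation}
We use the notation~\eqref{eq:psi} for arbitrary finite matchings. Reversing the orientation of an edge changes only signs.

We say that $\Gamma$ is \emph{independent} if the family $(\psi_M)_{M\in\Cov(\Lambda)}$ is linearly independent for every finite $\Lambda$. Subgraphs of independent graphs are independent. The arguments of Sections~\ref{sec:prelim}--\ref{sec:strip} and the proof of Theorem~\ref{thm:main} are valid over any field of coefficients.

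\subsection{Two elementary arguments}

The next lemma is not needed for our main theorem. We include it for comparison. The idea of working inward from the boundary of the domain goes back to~\cite{CCK89}.

\begin{lem}\label{lem:corner}
If every non-empty finite subgraph of $\Gamma$ has a site of degree at most two, then $\Gamma$ is independent.
\end{lem}

\begin{proof}
We use induction on $|\Lambda|$. Let $v\in\Lambda$ have at most two neighbors in $\Lambda$. If it has two, say $a$ and $b$, then a linear relation among the states has the form
\[
(x_v-x_a)F+(x_v-x_b)F'=0,
\]
where $F$ and $F'$ are combinations of the states of $\Lambda\setminus\{v,a\}$ and $\Lambda\setminus\{v,b\}$. Neither $F$ nor $F'$ involves $x_v$. Setting $x_v=x_b$ gives $F=0$, and then $F'=0$. By induction, all coefficients vanish. The case of fewer neighbors is immediate.
\end{proof}

For example, each site of the diamond lattice has two neighbors above it and two below it along a cubic axis. Hence Lemma~\ref{lem:corner} applies, using a highest site.

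\begin{rem}\label{rem:limits}
Lemma~\ref{lem:corner} does not apply to the lattices of Corollary~\ref{cor:lattices}, which contain finite subgraphs of minimum degree three.

Another standard way to prove independence is to find a monomial order in which the polynomials $\psi_M$ have distinct leading monomials. This cannot work either. The lattices in question are bipartite, and a large box $\Lambda$ contains more than $2|\Lambda|$ edges. Split these edges into two classes, according to the sublattice of the endpoint with the larger variable. One class has more than $|\Lambda|$ edges, so it contains a cycle. The two coverings of this cycle have the same leading monomial.
\end{rem}

\subsection{Narrow graphs}

A \emph{grading} of a graph $H$ is an integer-valued function $h$ on its vertices such that $|h(a)-h(b)|=1$ for every edge $\{a,b\}$. We call $h(a)$ the \emph{level} of $a$. We denote by $H_s$ the subgraph induced on the levels $s$ and $s+1$. The graph $H$ is \emph{narrow} if it has a grading such that, for all $s\in\bZ$,
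\begin{equation}\label{eq:narrow}
\text{each component of $H_s$ is a tree with at most two vertices of level $s+1$.}
\end{equation}

The sites of $H\stack\bZ$ are the pairs $(a,i)$, where $a$ is a vertex of $H$ and $i\in\bZ$. We give $(a,i)$ the level $h(a)$. There are two kinds of edges.
\begin{itemize}
\item The edges from $(a,i)$ to $(a,i+1)$. These are the only edges within a level.
\item The edges from $(b,i)$ to $(a,i)$, where $\{a,b\}$ is an edge of $H$ and $h(b)=h(a)+1$.
\end{itemize}
We orient the edges as indicated.

\section{Cell systems on two rows}\label{sec:strip}

Now we prove the key lemma. It concerns the strip $\bZ\times\{1,2\}$, whose \emph{columns} are the sets $\{i\}\times\{1,2\}$. For a site $u=(i,r)$, we write $u^+:=(i+1,r)$, and we call $(u,u^+)$ a \emph{horizontal edge}.

\subsection{Configurations}

A \emph{cell} is a non-empty subset of a column. A \emph{cell system} $\sC$ is a finite set of pairwise disjoint cells. A \emph{configuration} of $\sC$ is a pair $\omega=(\eta,\delta)$, where
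\begin{itemize}
\item $\eta$ selects one site $\eta(C)\in C$ in each cell $C\in\sC$, and
\item $\delta$ is a matching of horizontal edges, all of whose endpoints are selected sites.
\end{itemize}
Selected sites are allowed to remain unmatched. To a configuration we associate the polynomial
\begin{equation}\label{eq:phi}
\varphi_\omega:=\prod_{C\in\sC}x_{C\setminus\{\eta(C)\}}\;\times\prod_{(u,u^+)\in\delta}(x_u-x_{u^+}).
\end{equation}
It has degree at most one in each variable. The empty cell system has one configuration, with $\varphi_\omega=1$.

\subsection{Linear independence}

To make the induction work, we prove a statement that is stronger than independence.

\begin{lem}\label{lem:strip}
Let $\sC$ be a non-empty cell system, and let $C\in\sC$ lie in the leftmost column that contains a cell of $\sC$. If a linear combination
\[
R=\sum_\omega c_\omega\,\varphi_\omega
\]
over the configurations of $\sC$ is divisible by $x_C$, then $c_\omega=0$ for all $\omega$. In particular, for every cell system, the polynomials $\varphi_\omega$ are linearly independent.
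\end{lem}

\begin{proof}
The last assertion is trivial for the empty system. Otherwise it follows from the first, because $0$ is divisible by $x_C$. We prove the first assertion by induction on the number of cells, so both assertions may be used for smaller systems. There are two cases.

\smallskip
\emph{Case 1: the column of $C$ contains another cell $C'$.} As there are only two rows, $C'$ consists of a single site $v$. The variable $x_v$ appears in $\varphi_\omega$ only if $v$ is matched. Since no cell lies to the left of $v$, this means that $(v,v^+)\in\delta$.

Suppose that $v^+$ belongs to a cell $K\in\sC$. The configurations $\omega$ with $(v,v^+)\in\delta$ are in bijection with the configurations $\omega'$ of $\sC\setminus\{C',K\}$, and
\[
\varphi_\omega=(x_v-x_{v^+})\,x_{K\setminus\{v^+\}}\,\varphi_{\omega'}.
\]
Thus the coefficient of $x_v$ in $R$ is $x_{K\setminus\{v^+\}}\,R'$, where $R':=\sum c_\omega\varphi_{\omega'}$ is the sum over these configurations. This coefficient is divisible by $x_C$, because $v\notin C$. Since $K$ and $C$ are disjoint, $R'$ is divisible by $x_C$ as well. The cell $C$ lies in the leftmost column of $\sC\setminus\{C',K\}$. By induction, $c_\omega=0$ whenever $v$ is matched in $\omega$. If $v^+$ belongs to no cell, this conclusion holds vacuously.

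The configurations in which $v$ is unmatched are in bijection with the configurations of $\sC\setminus\{C'\}$, and they have the same polynomials. Applying the induction hypothesis to $\sC\setminus\{C'\}$ and $C$ shows that their coefficients vanish too.

\smallskip
\emph{Case 2: $C$ is the only cell in its column.} Fix $u\in C$. We show that $c_\omega=0$ whenever $\eta(C)=u$. Set $x_u=0$. This annihilates $R$, by assumption. It also annihilates each $\varphi_\omega$ with $\eta(C)\neq u$, because such a polynomial has the factor $x_u$. The remaining configurations are of two types.

If $u$ is unmatched, then $\varphi_\omega=x_{C\setminus\{u\}}\,\varphi_{\omega'}$, where $\omega'$ runs over the configurations of $\sC\setminus\{C\}$. Let $G:=\sum c_\omega\varphi_{\omega'}$ be the sum over this type.

If $u$ is matched, then $(u,u^+)\in\delta$, the site $u^+$ belongs to a cell $K$, and
\[
\varphi_\omega\big|_{x_u=0}=-\,x_{C\setminus\{u\}}\,x_K\,\varphi_{\omega''},
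\]
where $\omega''$ runs over the configurations of $\sC\setminus\{C,K\}$. Let $F:=\sum c_\omega\varphi_{\omega''}$ be the sum over this type.

If $u^+$ belongs to no cell, then only the first type occurs and $G=0$. Independence for $\sC\setminus\{C\}$ then finishes the proof. Otherwise, we obtain
\[
G=x_K\,F.
\]
Because $C$ was alone in its column, $K$ lies in the leftmost column of $\sC\setminus\{C\}$. The induction hypothesis, applied to $\sC\setminus\{C\}$ and $K$, shows that all coefficients in $G$ vanish. Hence $F=0$. By independence for $\sC\setminus\{C,K\}$, all coefficients in $F$ vanish as well.
\end{proof}

\section{Independence on stacked graphs}\label{sec:main}

In this section, we prove the main result of the article.

\begin{thm}\label{thm:main}
If $H$ is narrow, then $H\stack\bZ$ is independent.
\end{thm}

In Sections~\ref{subsec:level} and~\ref{subsec:sweep}, we fix a grading of $H$ that satisfies~\eqref{eq:narrow}.

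\subsection{A single level}\label{subsec:level}

Let $U$ be a finite set of sites of level $s$, and let $W$ be a finite set of sites of level $s+1$. A \emph{step} from $U$ to $W$ is a pair $(\mu,\delta)$, where
\begin{itemize}
\item $\mu$ is a matching of edges between $U$ and $W$ that covers all of $U$; we denote by $D(\mu)$ its set of endpoints in $W$, and
\item $\delta$ is a matching of edges within $W\setminus D(\mu)$.
\end{itemize}

\begin{lem}\label{lem:level}
The polynomials $x_{D(\mu)}\,\psi_\delta$, indexed by the steps $(\mu,\delta)$ from $U$ to $W$, are linearly independent.
\end{lem}

\begin{proof}
Every edge used in a step lies over a single component of $H_s$. Thus a step is a collection of unrelated steps, one over each component, and its polynomial is a product of polynomials in disjoint sets of variables. A tensor product of linearly independent families is linearly independent, so it suffices to treat one component $T$.

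By~\eqref{eq:narrow}, $T$ has at most two vertices of level $s+1$. We may therefore regard $W$ as a subset of the strip $\bZ\times\{1,2\}$, in such a way that the edges within $W$ are the horizontal edges. Let $U_i$ and $W_i$ be the sets of sites of $U$ and $W$ of the form $(a,i)$. The matching $\mu$ is a union of matchings of $U_i$ into $W_i$, one for each $i$.

If for some $i$ there is no such matching, then there are no steps and nothing to prove. Otherwise $|U_i|\leq|W_i|\leq2$ for all $i$. When $|U_i|=2$, the matching is unique, since two different ones would form a $4$-cycle in the tree $T$. Hence each column is of one of the following two kinds.
\begin{itemize}
\item The matching of $U_i$ into $W_i$ is unique. Let $D_i$ be its set of endpoints in $W_i$. We make each site of $W_i\setminus D_i$ into a cell by itself.
\item We have $|U_i|=1$ and $|W_i|=2$, and the site of $U_i$ can be matched with either site of $W_i$. We make $W_i$ into one cell.
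\end{itemize}
This defines a cell system $\sC$. Given a step $(\mu,\delta)$, let $\eta$ select in each cell the unique site that is not in $D(\mu)$. Then $(\mu,\delta)\mapsto\omega=(\eta,\delta)$ is a bijection from the steps to the configurations of $\sC$, and
\[
x_{D(\mu)}\,\psi_\delta=\Big(\prod_i x_{D_i}\Big)\,\varphi_\omega,
\]
where the product runs over the columns of the first kind. This prefactor does not depend on the step, so the assertion follows from Lemma~\ref{lem:strip}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:sweep}

Fix a finite set $\Lambda$ of sites. Let $\Lambda_s$ and $\Lambda_{>s}$ be the sets of its sites of level $s$ and of level greater than $s$. For $U\subset\Lambda_s$, let $\Cov_s(U)$ be the set of coverings of $U\cup\Lambda_{>s}$ in which every site of $U$ is matched with a site of level $s+1$. For $M\in\Cov_s(U)$, put
\[
\psi^{(s)}_M:=\psi_M\big|_{x_u=0\text{ for all }u\in U}.
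\]
Each factor of $\psi^{(s)}_M$ is a non-zero linear form in the variables of $\Lambda_{>s}$. Therefore $\psi^{(s)}_M$ is homogeneous of degree $|M|$ in those variables. It is also the part of $\psi_M$ of highest degree in them.

We prove the following statement by descending induction on $s$:
\begin{equation}\label{eq:claim}
\text{for each $U\subset\Lambda_s$, the family $\big(\psi^{(s)}_M\big)_{M\in\Cov_s(U)}$ is linearly independent.}
\end{equation}
When $s$ is smaller than all levels in $\Lambda$, we have $U=\emptyset$, and~\eqref{eq:claim} is the assertion of the theorem. When $\Lambda_{>s}=\emptyset$, the set $\Cov_s(U)$ contains at most the empty matching, so~\eqref{eq:claim} is trivial.

Assume~\eqref{eq:claim} for $s+1$, and let $U\subset\Lambda_s$. Each $M\in\Cov_s(U)$ splits uniquely as
\[
M=\mu\sqcup\delta\sqcup M'.
\]
Here $(\mu,\delta)$ is a step from $U$ to $\Lambda_{s+1}$, and $M'\in\Cov_{s+1}(U')$, where $U'=U'(\mu,\delta)$ is the set of sites of $\Lambda_{s+1}$ not covered by $\mu\cup\delta$. With our orientations,
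\begin{equation}\label{eq:factor}
\psi^{(s)}_M=x_{D(\mu)}\,\psi_\delta\,\psi_{M'}.
\end{equation}

Suppose that $\sum_M c_M\,\psi^{(s)}_M=0$ is a non-trivial relation. Let $k$ be the largest value of $|M'|$ among the coverings $M$ with $c_M\neq0$. Take the part of the relation of degree $k$ in the variables of $\Lambda_{>s+1}$. The factor $x_{D(\mu)}\psi_\delta$ in~\eqref{eq:factor} does not involve these variables, so we get
\[
\sum_{(\mu,\delta)}x_{D(\mu)}\,\psi_\delta\;\Bigg(\sum_{\substack{M'\in\Cov_{s+1}(U'(\mu,\delta))\\|M'|=k}}c_{\mu\sqcup\delta\sqcup M'}\;\psi^{(s+1)}_{M'}\Bigg)=0.
\]
The inner sums involve only the variables of $\Lambda_{>s+1}$. Their prefactors involve only the variables of $\Lambda_{s+1}$, and they are linearly independent by Lemma~\ref{lem:level}. Hence each inner sum is zero. By~\eqref{eq:claim} for $s+1$, we have $c_M=0$ whenever $|M'|=k$. This contradicts the choice of $k$, and proves~\eqref{eq:claim} for $s$. \hfill$\qed$

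\subsection{Applications to lattices}

We call the edges $\{(p,q),(p,q+1)\}$ of $\bZ^2$ \emph{vertical}.

\begin{cor}\label{cor:lattices}
Let $H$ be a subgraph of $\bZ^2$ in which every site meets at most one vertical edge. Then $H\stack\bZ$ is independent. In particular, the square lattice bilayer, the stacked honeycomb lattice, and the stacked square-octagon lattice are independent.
\end{cor}

\begin{proof}
After enlarging $H$, we may assume that it contains all sites and all non-vertical edges of $\bZ^2$. Define
\[
h(p,q):=\begin{cases}p&\text{if $q$ is even,}\\ p+1&\text{if $q$ is odd.}\end{cases}
\]
This is a grading. Each row $\bZ\times\{q\}$ meets $H_s$ in a single edge, with one endpoint on each level. The other edges of $H_s$ are the vertical edges of $H$ with $p=s$. They join disjoint pairs of rows. Thus each component of $H_s$ is a path with one or three edges, and it has at most two vertices of level $s+1$. So $H$ is narrow, and Theorem~\ref{thm:main} applies.

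For the three examples, we keep all non-vertical edges, and we keep the vertical edge $\{(p,q),(p,q+1)\}$ according to the following rules.
\begin{itemize}
\item Keep it when $q$ is even. Then $H$ is a disjoint union of ladders, and $H\stack\bZ$ is a disjoint union of bilayers $\bZ^2\times\{0,1\}$.
\item Keep it when $p+q$ is even. Then $H$ is the brick wall form of the honeycomb lattice.
\item Keep it when $\lfloor p/2\rfloor+q$ is even. Then each site of $H$ lies on one face with four edges and on two faces with eight edges, and $H$ is the square-octagon lattice.
\end{itemize}
In each case, every site meets exactly one vertical edge.
\end{proof}

For a site $v\in\Lambda$, let $P_v$ be the orthogonal projection onto the maximal total spin of $v$ and its neighbors in $\Lambda$. The \emph{Klein Hamiltonian} of $\Lambda$ is $\sum_{v\in\Lambda}P_v$; see~\cite{Kle82}.

\begin{cor}\label{cor:overlap}
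Let $H$ be narrow, and let $\Lambda$ be a finite set of sites of $H\stack\bZ$. Then the overlap matrix $\big(\langle M|M'\rangle\big)_{M,M'\in\Cov(\Lambda)}$ is positive definite, and the kernel of the Klein Hamiltonian of $\Lambda$ has dimension at least $|\Cov(\Lambda)|$.
\end{cor}

\begin{proof}
The overlap matrix is the Gram matrix of a linearly independent family, by Theorem~\ref{thm:main}. The state $|M\rangle$ is antisymmetric under the exchange of $v$ with its partner in $M$, while the range of $P_v$ consists of vectors that are symmetric under this exchange. Hence $P_v|M\rangle=0$ for all $v$ and $M$.
\end{proof}

\section{Hypercubic lattices of high dimension}\label{sec:high}

Finally, we show that there are too many coverings for independence when the dimension is large. We use the following theorem of A.~Schrijver.

\begin{thm}[\cite{Sch98}]\label{thm:schrijver}
A $k$-regular bipartite graph with $2n$ vertices has at least
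\[
\Big(\frac{(k-1)^{k-1}}{k^{k-2}}\Big)^{n}
\]
perfect matchings.
\end{thm}

\begin{prop}\label{prop:high}
For each even $L\geq4$, there is a set $\Lambda\subset\{1,\ldots,L\}^6$ such that
\[
|\Cov(\Lambda)|\;\geq\;2^{-6L^5}\,(1.15)^{L^6/2}\times\dim\,(\bC^2)^{\otimes\Lambda}.
\]
In particular, $\bZ^d$ is not independent for $d\geq6$.
\end{prop}

\begin{proof}
The torus $(\bZ/L\bZ)^6$ is a $12$-regular bipartite graph with $L^6$ vertices, and $11^{11}/12^{10}>4.6$. By Theorem~\ref{thm:schrijver}, it has at least $(4.6)^{L^6/2}$ perfect matchings.

The torus is obtained from the box $\{1,\ldots,L\}^6$ by adding $6L^5$ edges. Therefore at least $2^{-6L^5}(4.6)^{L^6/2}$ of its perfect matchings use one and the same set $E$ of added edges. Let $\Lambda$ be the box with the endpoints of $E$ removed. Deleting $E$ from these matchings gives distinct coverings of $\Lambda$ in $\bZ^6$. Since $\dim\,(\bC^2)^{\otimes\Lambda}\leq4^{L^6/2}$, the inequality follows.

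The factor $2^{-6L^5}(1.15)^{L^6/2}$ tends to infinity with $L$, so $\bZ^6$ is not independent. It is a subgraph of $\bZ^d$ for all $d\geq6$.
\end{proof}

For $d=5$, the corresponding constant is $9^9/10^8<4$, and the argument gives nothing.

\appendix

\section{A relation on three rows}\label{app:three}

Cell systems, configurations, and the polynomials~\eqref{eq:phi} make sense on strips with any number of rows. Such systems arise when the method of Section~\ref{sec:main} is applied to the trilayer $\bZ^2\times\{0,1,2\}$ or to $\bZ^3$. In this appendix, we show that Lemma~\ref{lem:strip} fails on $\bZ\times\{1,2,3\}$, even when all cells have at most two sites.

Consider the ten cells in the following table. A letter that appears twice denotes a cell with two sites.
\[
\begin{array}{c|cccccc}
\text{column}&1&2&3&4&5&6\\\hline
\text{row }3&A&T&B&C&T'&N\\
\text{row }2&A&W&B&C&K&N\\
\text{row }1& &W&P&Q&K&
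\end{array}
\]
A \emph{position} consists of one vacant cell, together with a token on one site of each other cell. Its monomial is the product of the variables of all sites in the table that carry no token. A \emph{move} slides a token along a horizontal edge into the vacant cell.

Each move determines a configuration $\omega$. Its matching $\delta$ is the edge traversed, and its selected sites are the two ends of this edge and the sites of the other tokens. By~\eqref{eq:phi}, $\pm\varphi_\omega$ is the difference of the monomials before and after the move. A closed sequence of moves therefore gives a linear relation among the polynomials $\varphi_\omega$.

Start with $A$ vacant. Place the tokens of $P,Q,K$ in row $1$, those of $W,C$ in row $2$, and those of $T,B,T',N$ in row $3$. We describe sequences of moves by the path of the vacancy:
\[
\alpha\colon A\to W,\qquad
\beta\colon A\to T\to B\to W,\qquad
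\gamma\colon W\to P\to Q\to K,\qquad
\lambda\colon K\to C\to T'\to N\to K.
\]
The loop $\lambda$ changes the rows of the tokens in $(C,T',N)$ from $(2,3,3)$ to $(3,3,2)$. It leaves $K$ vacant and touches no other cell. The paths $\alpha$, $\beta$ and $\gamma$ do not touch $C$, $T'$ or $N$. Hence the sequence
\[
\alpha,\;\gamma,\;\lambda,\;\gamma^{-1},\;\alpha^{-1},\;\beta,\;\gamma,\;\lambda^{-1},\;\gamma^{-1},\;\beta^{-1}
\]
can be performed, and it returns to the starting position.

The edge between $C$ and $K$ in row $2$ is traversed exactly twice, once in $\lambda$ and once in $\lambda^{-1}$. The token of $A$ is in row $2$ the first time and in row $3$ the second time. So these two moves give different configurations, and each occurs in the relation with coefficient $\pm1$. The relation is therefore non-trivial.

\end{document}
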